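# Variational collocation: a discretisation of functional Renormalisation Group flows with an error bound at k = 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a discretisation of functional Renormalisation Group flows in the local potential approximation and prove an error bound for the infrared potential at $k=0$. Time-stepping is replaced by a convex optimisation problem: the flow equation is imposed as an inequality at quadrature nodes, and the potential is maximised. With polynomials of degree $M$ and a quartic initial potential, the error is $O(M^{-2}\log^6 M)$. This bound includes the discretisation of the field and of the scale, the truncation of field space and the infrared limit. It requires no smoothness of the solution and is uniform across first- and second-order phase transitions. It holds for any compact symmetry group, for flat and smooth regulators, at finite temperature and, for $T>0$, at finite quark density. For O(N) models, a sparse finite element version computes a value of the potential to accuracy $\varepsilon$ with $\varepsilon^{-1}$ unknowns and $\varepsilon^{-2}$ operations, up to logarithms. The results are analytical, and no implementation is reported.

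**METHOD SUMMARY**

*Nature of problem:* Compute the effective potential through convexity restoration with a controlled error.

*Solution method:* Maximise a filtered trial potential under convex constraints at the nodes of a positive quadrature rule.

*Unusual features:* There is no step size restriction and no boundary condition at large fields. Every local optimum is global.

## 1. Introduction

Many applications of the functional Renormalisation Group (fRG) [1] require the full field dependence of the effective potential. With spontaneous symmetry breaking, the curvature of the potential approaches a pole of the flow equation as the cutoff $k$ is lowered. This mechanism restores convexity [2], but it also makes the flow stiff and the limiting potential non-analytic.

The framework DiFfRG of Sattler and Pawlowski [3] treats this problem with finite elements and implicit time-steppers. It builds on the hydrodynamic formulation of the flow [4, 5] and on the benchmarks of [6]. Other approaches are pseudo-spectral collocation [7], Hamilton–Jacobi schemes [8] and neural networks [9, 10]. These methods are validated by numerical tests, and the infrared limit remains difficult. For example, the grid solver of [10] cannot reach $k=0$ in the broken phase, and the network there is trained above an infrared cutoff. To our knowledge, no error bound at $k=0$ has been proved for any of these methods.

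In the present work we give a discretisation of the local potential approximation (LPA) that has such a bound, of second order up to logarithms. The main observation is that the bosonic loop is *jointly* convex in $k^2$ and in the mass matrix. Hence the flow inequality can be averaged over fields and scales at the cost of the variance of the average, however close the potential is to the pole. The same convexity shows that the influence of the boundary of field space decays exponentially.

Several tools come from other fields.

- Characterising a solution as the largest subsolution is Perron's method [11]. For control problems it leads to convex duality [12] and to optimisation over polynomial subsolutions [13], with convergence rates studied in [14]. A link between the fRG and stochastic control was proposed in [8].
- Mollifying subsolutions to estimate discretisation errors is due to Krylov [15]; see also [16]. Those estimates concern monotone schemes with bounded diffusion coefficients. Here the scheme is not monotone and the diffusion is unbounded at the pole.
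- Positive polynomial kernels have been combined with positive cubature in polynomial optimisation [17]. Our kernel is a needle polynomial of the kind used in [18].

In Section 2 we set up the flow, define the discretisation and state the results. In Section 3 we verify the assumptions for standard models. Section 4 contains the error analysis, and supporting proofs are given in the appendices.

## 2. Theoretical background

### 2.1. The flow of the effective potential

We set the initial scale to $\Lambda=1$. The field is $\phi\in\mathbb R^n$, $\nabla^2$ is the Hessian in $\phi$, and $B_R=\{|\phi|\le R\}$. Scalars in matrix expressions multiply the identity. The LPA flow reads

$$
\partial_kV=F(k^2,\nabla^2V)-S(k,\phi),\qquad V(1,\cdot)=V_\Lambda. \tag{1}
$$

Here $S$ is the fermionic loop, and the bosonic loop is

$$
F(r,X)=r^{(D+1)/2}\int d\nu(\omega,P)\,\operatorname{Tr}\frac1{\omega^2+rP+X}. \tag{2}
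$$

It is defined on $\mathcal D=\{r\ge0,\ X>-r\}$, with $F(0,X)=0$. The number of regulated momentum directions is $D$, the unregulated frequency is $\omega$, and $k^2P$ is the regulated squared momentum. We assume the following.

**(A1)** $D\ge3$, and $\nu$ is a positive measure on $\{P\ge1\}$ with $\int d\nu/(\omega^2+P)<\infty$.

**(A2)** $S\in C^2([-1,2]\times\mathbb R^n)$ is bounded together with its first and second derivatives, and $S(0,\cdot)=0$.

**(A3)** $V_\Lambda$ is a polynomial of degree at most $\gamma$, where $\gamma\ge4$. For some $c_0\in(0,1]$ we have $\nabla^2V_\Lambda\ge-1+c_0$, and $V_\Lambda-Z$ is bounded for some $Z\in C^2$ with $\nabla^2Z\ge2c_0$.

Let $G\subset O(n)$ be a compact group, possibly trivial, that leaves $V_\Lambda$ and $S$ invariant. We fix a region of interest $B_{R_0}$. Constants $c,C>0$ depend only on $n,D,\gamma,c_0,R_0$, the bounds in (A1)–(A3) and a bound on the coefficients of $V_\Lambda$.

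**Lemma 1.**

(a) *$F$ is convex on $\mathcal D$ and non-increasing in $X$. For $X\ge0$ and $r\le4$ we have $0\le F\le Cr$.*

(b) *Let $(r',X)\in\mathcal D$, $0\le r\le4$, $\eta>0$ and $0\le r'-r\le\eta$. Then $(r,X+2\eta)\in\mathcal D$ and*

$$
F(r,X+2\eta)\le F(r',X)+C\eta .
$$

*Proof.* (a) For $a\ge0$ and a matrix $B>0$,

$$
a^2\operatorname{Tr}B^{-1}=\sup_{Y\ge0}\big[2a\operatorname{Tr}Y-\operatorname{Tr}(YBY)\big].
$$

Take $a=r^{(D+1)/4}$, which is convex for $D\ge3$, and $B=\omega^2+rP+X$, which is affine. This gives convexity and monotonicity for $r>0$. The bound follows from $\omega^2+rP\ge r(\omega^2+P)/4$, and it also gives continuity at $r=0$.

(b) The case $r=0$ is immediate. For $r>0$ and an eigenvalue $m>-r'$ of $X$, put

$$
d=\omega^2+rP+m+2\eta,\qquad d'=\omega^2+r'P+m .
$$

Then $d'-d\le\eta(P-2)$, so $1/d\le1/d'$ for $P\le2$. For $P>2$, both denominators are at least $\omega^2+r(P-1)\ge(\omega^2+rP)/2$. Therefore

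$$
\frac1d-\frac1{d'}\le\frac{4\eta}{r(\omega^2+rP)} .
$$

Integrating and using $r\le r'$ in the prefactor gives $F(r,X+2\eta)\le F(r',X)+4\eta F(r,0)/r$. Now apply (a). ∎

A *subsolution* on $[k_0,k_1]\times B$, where $B$ is a closed ball or $\mathbb R^n$, is a continuous function $w$ with

$$
\nabla^2w>-k^2,\qquad \partial_kw\ge F(k^2,\nabla^2w)-S. \tag{3}
$$

We require $\partial_kw$, $\nabla w$ and $\nabla^2w$ to be continuous on each of finitely many closed $k$-intervals covering $[k_0,k_1]$. A *supersolution* satisfies the first inequality and the reverse of the second.

By Lemma 1, convex combinations of subsolutions are subsolutions. Every subsolution obeys $\partial_kw\ge-S\ge-C|k|$. If $\nabla^2w(k_0,\cdot)>0$, then $w$ continues as a subsolution to lower scales by

$$
w(k,\phi)=w(k_0,\phi)-C\int_k^{k_0}|k'|\,dk',\qquad -1\le k\le k_0. \tag{4}
$$

Let $\mathcal S$ be the set of subsolutions on $[0,1]\times\mathbb R^n$ with $w(1,\cdot)\le V_\Lambda$. Following Perron, we define

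$$
V=\sup_{w\in\mathcal S}w,\qquad V_0=V(0,\cdot). \tag{5}
$$

The next statement, proved in Appendix A, identifies $V_0$ with the usual infrared potential.

**Proposition 2.** *The function $V-V_\Lambda$ is bounded, $V(1,\cdot)=V_\Lambda$, and $V_0$ is convex and $G$-invariant. Suppose that (1) has a classical solution $\tilde V$ for $0<k\le1$ with $\tilde V-V_\Lambda$ bounded. Then $\tilde V=V$ there, and $\tilde V(k,\cdot)=V_0+O(k^2)$ uniformly in $\phi$.*

The results below do not assume that a classical solution exists.

### 2.2. Variational collocation

For a resolution $M$, set

$$
R=c_*\log M,\qquad \Omega=[0,1]\times B_R,\qquad L=3R,\qquad b=\kappa L\frac{\log M}{M},\qquad \kappa=20(n+9).
$$

The constant $c_*$ is fixed in Section 4.2.

**Trial functions.** These are the $G$-invariant polynomials $v(k,\phi)$ of degree at most $M$ in $k$ and total degree at most $M$ in $\phi$. If $G$ has $n_G$ algebraically independent invariants, there are $O(M^{n_G+1})$ unknowns.

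**Nodes.** In $k$ we take the $M+1$ Gauss–Legendre nodes $k_i$ of $[0,1]$. In $\phi$ we take the nodes $\phi_j$ of a rule on $B_R$ that has positive weights and is exact for invariant polynomials of degree $2M$. By Tchakaloff's theorem [19], such a rule exists with no more nodes than the dimension of this polynomial space, which is $O(M^{n_G})$. For $G=O(N)$ one can use a Gauss–Jacobi rule in $\rho=\phi^2/2$.

**Filter.** Let $T_j$ be the Chebyshev polynomial of degree $j=\lfloor M/4\rfloor$. Let $0\le\chi\le1$ be a fixed smooth cutoff, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $x=(k,\phi)$ define

$$
p(x)=\frac1{\mathcal N}\,T_j\Big(1+\frac{b^2/4-|x|^2}{L^2}\Big)^2,\qquad g(x)=\chi(|x|/b)\,p(x), \tag{6}
$$

with $\mathcal N$ fixed by $\int g=1$. The infrared potential is read out as

$$
U[v](\phi)=(g*v)(b,\phi).
$$

**Objective.** Let $\Psi$ be a concave, non-decreasing functional on $C(B_{R_0})$ with $\Psi(U+a)=\Psi(U)+a$ for constants $a$. Examples are a value $U(\phi_0)$, an average of $U$, and the free energy $\min_\phi[U(\phi)-J\cdot\phi]$ at an external source $J$.

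The discretised flow is the program

$$
\begin{aligned}
&\text{maximise }\ \Psi(U[v])\ \text{ subject to}\\
&\partial_kv\ge F(k^2,\nabla^2v)-S,\quad \nabla^2v+k^2\ge M^{-2},\quad |v|\le M &&\text{at all }(k_i,\phi_j),\\
&v(1,\phi_j)\le V_\Lambda(\phi_j)&&\text{for all }j.
\end{aligned} \tag{7}
$$

By Lemma 1 this is a convex program. Its feasible set is compact, because the nodal values determine the $L^2$ norm of $v$. We write

$$
\varepsilon_M=M^{-2}(\log M)^{2\gamma-2}.
$$

**Theorem 3.** *Assume (A1)–(A3). There are constants $c_*$, $C$ and $M_0$ such that the following holds for $M\ge M_0$.*

(a) *Every feasible $v$ satisfies $U[v]\le V_0+C\varepsilon_M$ on $B_{R_0}$.*

(b) *Some feasible $v_*$ satisfies $U[v_*]\ge V_0-C\varepsilon_M$ on $B_{R_0}$.*

*Consequently, (7) has a solution, and its optimal value differs from $\Psi(V_0)$ by at most $C\varepsilon_M$.*

The constants depend only on bounds for the input. In particular, they do not deteriorate at a critical point or on a first-order line.

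**Corollary 4.** *Let $U$ be the readout of a maximiser for $\Psi(U)=U(\phi_0)$, where $|\phi_0|\le R_0-1$. Then $|U-V_0|\le C\varepsilon_M$ within distance $b$ of the $G$-orbit of $\phi_0$. Moreover, $|\nabla U(\phi_0)-J|\le C\varepsilon_M/b$ for every subgradient $J$ of $V_0$ at $\phi_0$.*

For $G=O(N)$, therefore, $O(M)$ independent programs give the potential uniformly on $B_{R_0-1}$. For this group there is also a sparse version. The notation $\tilde O$ suppresses powers of $\log M$.

**Theorem 5.** *Let $G=O(N)$ and $n=N$. Theorem 3 and Corollary 4 also hold for the finite elements of Appendix C, which have mesh size $1/M$ and degree $O(\log M)$. For $\Psi(U)=U(\phi_0)$, the same error bound is attained by a second-order cone program of size $\tilde O(M^2)$. Given its coefficients, this program can be solved to accuracy $M^{-2}$ in $\tilde O(M^4)$ arithmetic operations.*

The exponent $2$ is the natural limit for polynomial approximation here. By Bernstein's inverse theorem, uniform approximation at a rate $M^{-2-\alpha}$ with $\alpha>0$ forces $V_0$ to be $C^2$ in the interior. This fails whenever the curvature jumps at the edge of the flat region, as observed in [6].

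## 3. Example applications

### 3.1. Finite temperature O(N) model

Take $S=0$ and a spatial regulator $R_k=k^2s(\boldsymbol p^2/k^2)$, so that $D=3$. The flow has the form (1), where $\nu$ is the image of

$$
T\sum_{l\in\mathbb Z}\int\frac{d^3q}{(2\pi)^3}\,\big[s(q^2)-q^2s'(q^2)\big]
$$

under $\omega=2\pi lT$ and $P=q^2+s(q^2)$.

The examples of [3] use $s(y)=\exp(-\sum_{i=1}^8y^i/i)$. The weight is positive because $s'\le0$. The series of $\log(1-y)$ shows that $s(y)\ge1-y$, so $P\ge1$. The integral in (A1) is at most $C\coth(1/2T)$ and stays bounded as $T\to0$. The flat regulator $s=(1-y)_+$ is covered in the same way. So are covariant regulators in the vacuum in $d\ge3$ dimensions, with $D=d$ and $\omega=0$.

For $V_\Lambda=m^2\rho+\lambda\rho^2/4$ with $\lambda>0$, the Hessian is at least $m^2$, and its smallest eigenvalue tends to infinity with $|\phi|$. If $m^2>-1$, then (A3) holds with

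$$
Z=V_\Lambda+\chi(|\phi|/R_1)|\phi|^2
$$

for large $R_1$. Indeed, the added Hessian equals $2$ for $|\phi|\le R_1/2$ and is bounded independently of $R_1$. The parameters of the example in [3] give $m^2/\Lambda^2\approx-0.47$. Hence the error is $O(M^{-2}\log^6M)$, uniformly on any bounded temperature interval.

The same $Z$ works for any polynomial whose Hessian exceeds $-1$ and has smallest eigenvalue tending to infinity. This includes models with several invariants.

### 3.2. Quark-Meson model in LPA

With a fixed Yukawa coupling $h$, the quarks contribute

$$
S=k^4\int d\nu_F(P)\,\theta(k^2P+h^2|\phi|^2),\qquad
\theta(y)=\frac1{4\sqrt y}\sum_\pm\tanh\frac{\sqrt y\pm\mu_q}{2T}.
$$

Here $\nu_F$ is a finite positive measure on $\{P\ge0\}$ that includes the degeneracy factor.

The sum is odd in $\sqrt y$. So for $T>0$ the function $\theta$ is smooth on $y\ge0$, with $|\theta^{(i)}(y)|\le C(1+y)^{-i-1/2}$ for $i\le2$. Since $k^2P\le y$ and $h^2|\phi|^2\le y$, the chain rule gives (A2). The error bound is therefore uniform on every compact part of the $T$–$\mu_q$ plane with $T>0$.

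## 4. Design and error analysis

Throughout this section $M$ is large. We use $M^{-1}\le b\to0$ and $b^2R^2\le b^2R^{2\gamma-6}\le C\varepsilon_M$.

### 4.1. Averaging the flow

**Lemma 6.** *Let $\langle\cdot\rangle$ be a probability average over a compact set of triples $(x',t,X)$, where $x'=(k',\phi')\in[-1,2]\times\mathbb R^n$. Suppose that each triple satisfies*

$$
X>-k'^2,\qquad t\ge F(k'^2,X)-S(x').
$$

*Let $x=(k,\phi)$ with $0\le k\le2$, and let $\eta>0$ be such that*

$$
|\langle x'\rangle-x|\le\eta,\qquad\langle|x'-x|^2\rangle\le\eta,\qquad0\le\langle k'^2\rangle-k^2\le\eta .
$$

*Then $\langle X\rangle>-k^2-\eta$ and*

$$
\langle t\rangle\ge F\big(k^2,\langle X\rangle+2\eta\big)-S(x)-C\eta. \tag{8}
$$

*Proof.* We have $\langle X\rangle>-\langle k'^2\rangle$. Jensen's inequality gives $\langle t\rangle\ge F(\langle k'^2\rangle,\langle X\rangle)-\langle S\rangle$. Apply Lemma 1(b) to the first term and Taylor's theorem to the second. ∎

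No derivative of $F$ enters (8). This is why the stiffness of the flow does not affect the error bound.

The filter $g$ is non-negative, radial and supported in $|x|\le b$. The polynomial $p$ is non-negative and has degree at most $M$. Appendix B shows that, on $|x|\le L$,

$$
\|p-g\|_{C^2}\le CM^{-n-11},\qquad p\le CM^{n+1},\qquad cM^{-2}\le\int k^2g\,dx\le b^2. \tag{9}
$$

### 4.2. Boundaries

We call a function $H$ on $[k_0,k_1]\times B_{R'}$ a *barrier* if the following holds for every closed ball $B\subset B_{R'}$. Any subsolution on $[k_0,k_1]\times B$ that lies below $H$ at $k=k_1$ and on $[k_0,k_1]\times\partial B$ lies below $H$ on the whole cylinder.

**Lemma 7.** *Supersolutions are barriers, and so is $V$ on $[0,1]\times B_{R'}$. Let $H$ be a barrier with $|H-V_\Lambda|\le A$ and $[k_0,k_1]\subset[0,2]$. Then every subsolution $u$ on $[k_0,k_1]\times B_{R'}$ with $u(k_1,\cdot)\le H(k_1,\cdot)$ satisfies*

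$$
u\le H+Ce^{-c(R'-|\phi|)}, \tag{10}
$$

*where $c$ and $C$ also depend on $A$.*

The proof is in Appendix A. No condition on $u$ is needed at $|\phi|=R'$. We take $A=1+\sup|V-V_\Lambda|$ and choose $c_*$ so large that $Ce^{-c(R-R_0-1)}\le M^{-2}$.

Near the initial scale we use the functions

$$
E^\pm=V_\Lambda+(k-1)Y\pm\beta(k-1)^2,\qquad Y=F(1,\nabla^2V_\Lambda)-S(1,\cdot),
$$

on $|k-1|\le2b$, $|\phi|\le3R$.

For $r$ near $1$ and $X+r\ge c_0/2$, the denominators in (2) are at least $c(\omega^2+P)$. So $F$ and its first two derivatives are bounded there. It follows that $|Y|\le C$, that $|\nabla Y|+|\nabla^2Y|\le CR^{2\gamma-6}$, and that $\nabla^2E^\pm+k^2\ge c_0/2$. Hence

$$
\partial_kE^\pm-F(k^2,\nabla^2E^\pm)+S=\pm2\beta(k-1)+O\big(R^{2\gamma-6}|k-1|\big).
$$

We choose $\beta$ to be a sufficiently large multiple of $R^{2\gamma-6}$. Then:

- $E^+$ is a subsolution for $k\ge1$ and a supersolution for $k\le1$.
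- $E^-$ is a supersolution for $k\ge1$.

All second derivatives of $E^\pm$ are $O(\beta)$, and $g$ is even. Therefore

$$
|E^\pm-V_\Lambda|\le1,\qquad |E^+-E^-|+|g*E^+-E^+|\le C\varepsilon_M \tag{11}
$$

wherever these expressions are defined.

### 4.3. From the continuum to the nodes

We prove Theorem 3(b).

**Choice of a subsolution.** Appendix A shows that for $w_1,\dots,w_l\in\mathcal S$ and $\delta>0$, some member of $\mathcal S$ lies above $\max_iw_i-\delta$. It also gives a member of $\mathcal S$ at bounded distance from $V_\Lambda$. Since $V_0$ is continuous, compactness yields $w\in\mathcal S$ with

$$
|w-V_\Lambda|\le C,\qquad w(0,\cdot)\ge V_0-b^2\quad\text{on }B_{R_0}.
$$

Averaging over $G$ preserves these properties, so we take $w$ invariant.

Extend $w$ to $k<0$ by (4) and to $k>1$ by $E^+$. Call the result $\hat w$, defined on $\Omega'=[-b,1+b]\times B_{R+b}$. Its jump at $k=1$ is $V_\Lambda-w(1,\cdot)\ge0$.

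**Averaging.** Put $w_b=g*\hat w$ on $\Omega$. Its Hessian is the $g$-average of $\nabla^2\hat w$. Its $k$-derivative is the $g$-average of $\partial_k\hat w$ plus a non-negative term from the jump. Lemma 6 with $\eta=b^2$ gives

$$
\nabla^2w_b>-k^2-b^2,\qquad \partial_kw_b\ge F(k^2,\nabla^2w_b+2b^2)-S-Cb^2. \tag{12}
$$

Next apply Lemma 7 with $H=E^+$ on $[1-b,1]\times B_{3R}$. It shows that $w\le E^++M^{-2}$ there for $|\phi|\le2R$. With (11) we obtain

$$
w_b(1,\cdot)\le V_\Lambda+C\varepsilon_M\quad\text{on }B_R. \tag{13}
$$

**Polynomial approximation.** The function

$$
q(x)=\int_{\Omega'}p(x-x')\,\hat w(x')\,dx'
$$

is an invariant polynomial of degree at most $M$. By (9), $\|q-w_b\|_{C^2(\Omega)}\le M^{-3}$. Set

$$
v_*=q+2b^2|\phi|^2-C_1b^2(1-k)-C_2\varepsilon_M .
$$

Then $\nabla^2v_*\ge\nabla^2w_b+3b^2$ and $|v_*|\le CR^\gamma\le M$. By (12) and (13), $v_*$ satisfies all constraints of (7) if $C_1$ and $C_2$ are large enough.

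**Readout.** On $B_{R_0}$ we have $U[v_*]\ge(g*g*\hat w)(b,\cdot)-C\varepsilon_M$. This average involves only $-b\le k'\le3b$. In that range $\hat w(k',\cdot)\ge w(0,\cdot)-Cb^2$, by (4) for $k'<0$ and by $\partial_kw\ge-Ck$ for $k'>0$.

The function $w(0,\cdot)$ is convex, so its average is at least its value at the centre. Hence $U[v_*]\ge V_0-C\varepsilon_M$. ∎

### 4.4. From the nodes to the continuum

We prove Theorem 3(a). A feasible $v$ may violate (3) between the nodes, and may even cross the pole there. We show that filtering repairs this.

**An inverse estimate.** Spread the weight of each node $\phi_j$ uniformly over its $G$-orbit, and take the product with the Gauss rule in $k$. This gives a positive measure $Q$ on $\Omega$, and the constraints hold on its support.

The measure $Q$ integrates all polynomials of degree at most $2M$ in $k$ and in $\phi$ exactly, whether invariant or not. The reason is that neither $Q$ nor Lebesgue measure distinguishes a function from its $G$-average. The same applies to the rule on $B_R$ alone.

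In particular, $\int_\Omega v^2\le M^2|\Omega|$. On a convex body of width $1$, Markov's inequality bounds the gradient of a polynomial of degree $l$ by $4l^2$ times its supremum [20]. Thus $|v|\ge\frac12\sup|v|$ on a subset of $\Omega$ of volume $cM^{-2(n+1)}$, which gives $\sup|v|\le CM^{n+3}$. Two more applications give

$$
|v|+|\partial_kv|+|\nabla^2v|\le CM^{n+7}\quad\text{on }\Omega. \tag{14}
$$

**Cubature.** Let $x\in[b,1+b]\times B_{R-b}$. Let $f$ be $\partial_kv$, an entry of $\nabla^2v$, or one of the moment polynomials $1$, $x'$, $|x'-x|^2$, $k'^2$. By (9), (14) and exactness,

$$
\int_\Omega g(x-x')f(x')\,dx'=\int p(x-x')f(x')\,dQ(x')+O(M^{-3}). \tag{15}
$$

For the moment polynomials the error is $O(M^{-n-10})$. The same argument applies on the face $k'=1$. There $p\ge0$ and the last constraint of (7) give

$$
\int_{B_R}g(k-1,\phi-\phi')\,[V_\Lambda(\phi')-v(1,\phi')]\,d\phi'\ge-CM^{-3}. \tag{16}
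$$

**Averaging.** Let $\hat v$ equal $v$ for $k\le1$ and $E^+$ for $1<k\le1+2b$. Put $u=g*\hat v$, so that $u(b,\cdot)=U[v]$. Let $\langle\cdot\rangle$ be the normalised average with respect to the positive measure

$$
p(x-x')\,dQ(x')+g(x-x')\,\mathbf 1_{k'>1}\,dx' .
$$

Its mass is $1+O(M^{-n-10})$, so normalising changes the averages of derivatives by $O(M^{-3})$. The contribution of the jump of $\hat v$ to $\partial_ku$ is the integral in (16). Therefore

$$
\nabla^2u=\langle\nabla^2\hat v\rangle+O(M^{-3}),\qquad\partial_ku\ge\langle\partial_k\hat v\rangle-CM^{-3}.
$$

Every point in this average satisfies (3). The moments agree with those of $g(x-\cdot)$ up to $O(M^{-3})$. In particular, the lower bound in (9) ensures $\langle k'^2\rangle\ge k^2$. So Lemma 6 applies with $\eta=2b^2$. It shows that

$$
u_1=u+3b^2|\phi|^2-Cb^2(2-k)
$$

is a subsolution on all of $[b,1+b]\times B_{R-b}$. At $k=b$ it also gives

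$$
\nabla^2U[v]\ge-4b^2. \tag{17}
$$

Hence $\nabla^2u_1(b,\cdot)>0$, and (4) continues $u_1$ to $k=0$ with $u_1(0,\cdot)\ge U[v]-Cb^2$.

**Comparison.** Let $H=V$ for $k\le1$ and $H=E^-$ for $1\le k\le1+b$. The two pieces are barriers and agree at $k=1$, so $H$ is a barrier.

At $k=1+b$ we have $u=g*E^+$, and (11) gives $u_1\le H+C\varepsilon_M$ there. Lemma 7, applied to $u_1-C\varepsilon_M$, yields $u_1(0,\cdot)\le V_0+C\varepsilon_M$ on $B_{R_0}$. This proves (a).

The statement about the optimal value follows from (a), (b) and the properties of $\Psi$. ∎

### 4.5. The full potential and the equation of state

We prove Corollary 4. Let $|a|\le b$, and choose $w\in\mathcal S$ with $w(0,\phi_0\pm a)\ge V_0(\phi_0\pm a)-b^2$. By convexity of $F$ and Taylor's theorem for $S$ and $V_\Lambda$,

$$
\tfrac12\big[w(k,\phi+a)+w(k,\phi-a)\big]-Cb^2(1-k)-C\varepsilon_M
$$

is a subsolution on $[0,1]\times B_R$ that lies below $V_\Lambda$ at $k=1$. Lemma 7 with $H=V$ gives

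$$
V_0(\phi_0+a)+V_0(\phi_0-a)\le2V_0(\phi_0)+C\varepsilon_M. \tag{18}
$$

By Theorem 3, $e=V_0-U+C\varepsilon_M$ is non-negative and $e(\phi_0)=O(\varepsilon_M)$. Equations (17) and (18) give $e(\phi_0+a)+e(\phi_0-a)=O(\varepsilon_M)$. Together with $G$-invariance, this proves the first claim.

For a subgradient $J$, we use (18), the first claim and (17) in turn:

$$
\begin{aligned}
J\cdot a&\le V_0(\phi_0+a)-V_0(\phi_0)\le V_0(\phi_0)-V_0(\phi_0-a)+C\varepsilon_M\\
&\le U(\phi_0)-U(\phi_0-a)+C\varepsilon_M\le\nabla U(\phi_0)\cdot a+C\varepsilon_M .
\end{aligned}
$$

Taking all $a$ with $|a|=b$ proves the second claim. ∎

## 5. Summary and outlook

The infrared LPA potential can be computed by finite convex programs, with an error of second order up to logarithms that is uniform through convexity restoration. For this class of flows, the result supplies the error control that the methods of [3–10] lack.

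The following points remain open.

- **Practical performance.** The bounds are asymptotic, and the constants, in particular $\kappa$, are large and have not been optimised. We do not claim that the method is faster than DiFfRG at the resolutions used in practice.
- **Larger truncations.** DiFfRG also handles vertex expansions and LPA′. Self-consistent anomalous dimensions feed the solution back into $F$, and our convexity argument does not cover this.
- **Weaker assumptions.** We do not treat $D<3$, bosonic chemical potentials, or the sharp Fermi surface at $T=0$ and $\mu_q>0$.

## Appendix A. Comparison and localisation

**Explicit subsolutions.** Let $z=Z-C(2-k)$ with $C$ large. By Lemma 1(a), both $z$ and $z-c_0|\phi-a|^2/2$ are subsolutions on $[0,2]\times\mathbb R^n$ for every $a$. Moreover $z\in\mathcal S$. Together with $\partial_kw\ge-S$, this gives $z\le V\le V_\Lambda+C$.

The function $k^2V_\Lambda+(1-k^2)Z-C(1-k)$ has Hessian at least $c_0-k^2$. Its loop is therefore at most $F(k^2,0)/c_0\le C$, and it belongs to $\mathcal S$ for large $C$. Hence $V(1,\cdot)=V_\Lambda$.

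**Regularised maxima.** We use the standard smoothing of the maximum. Let $\vartheta$ be smooth and convex, with $\vartheta(t)=|t|/2$ for $|t|\ge\delta$, and put

$$
u\vee_\delta w=\tfrac12(u+w)+\vartheta(u-w).
$$

This lies between $\max(u,w)$ and $\max(u,w)+\delta$. It equals the maximum where $|u-w|\ge\delta$.

Let $\lambda=\frac12+\vartheta'(u-w)\in[0,1]$. The $k$-derivative of $u\vee_\delta w$ is $\lambda\partial_ku+(1-\lambda)\partial_kw$, and its Hessian is at least $\lambda\nabla^2u+(1-\lambda)\nabla^2w$. By Lemma 1(a), it is a subsolution if $u$ and $w$ are. Iterating and subtracting a small constant gives, for any $w_1,\dots,w_l\in\mathcal S$ and $\delta>0$, a member of $\mathcal S$ above $\max_iw_i-\delta$.

**Proof of Lemma 7.** *Supersolutions are barriers.* Let $H$ be a supersolution. Suppose that $u-H-\delta(k_1-k)$, with $\delta>0$, has a maximum at $k<k_1$ and an interior $\phi$. There the right derivatives satisfy $\partial_ku\le\partial_kH-\delta$, and $\nabla^2u\le\nabla^2H$. The second inequality and the monotonicity of $F$ give $\partial_ku\ge\partial_kH$, a contradiction. Let $\delta\to0$.

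*$V$ is a barrier.* Let $u$ be a subsolution on $[0,1]\times B$ that lies below $V$ at $k=1$ and on $[0,1]\times\partial B$. By compactness and regularised maxima, there is $w\in\mathcal S$ with $w>u-2\delta$ on $[0,1]\times\partial B$.

The function $(u-3\delta)\vee_\delta w$ equals $w$ near that boundary, so it extends by $w$ to all fields. After subtracting $\delta$ it belongs to $\mathcal S$. Hence $u\le V+4\delta$ for every $\delta>0$.

*The estimate (10).* Shift $z$ by a constant to obtain $y$ with $y\le H\le y+A'$, where $A'>0$ depends only on $A$ and the data. Define $d_0$ by $c_0d_0^2/2=2A'$, and let

$$
e(r)=\sup_{[k_0,k_1]\times B_r}(u-H)_+ .
$$

Since $\partial_ku\ge-S$, we have $e(R')\le2A+2\sup|S|$.

For $d_0\le r\le R'$ and $|a|\le r-d_0$, put $\lambda=e(r)/(e(r)+2A')$. Consider the subsolution

$$
(1-\lambda)u+\lambda\big(y-c_0|\phi-a|^2/2\big)
$$

on the ball of radius $d_0$ about $a$. It lies below $H$ at $k_1$. On the boundary sphere it is at most $H+(1-\lambda)e(r)-2\lambda A'=H$.

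Since $H$ is a barrier, the same bound holds at $\phi=a$. There it gives $(1-\lambda)(u-H)\le\lambda A'$, that is, $u-H\le e(r)/2$. Thus $e(r-d_0)\le e(r)/2$, and iteration proves (10). ∎

**Proof of Proposition 2.** Boundedness and the initial value were shown above. The set $\mathcal S$ is $G$-invariant, and $V_0$ is a supremum of convex functions.

Let $\tilde V$ be a classical solution as in the statement. Lemma 7 with $H=\tilde V$ on $[k_0,1]$ and $R'\to\infty$ gives $V\le\tilde V$ for $k>0$.

Conversely, for small $k_0$ put $\lambda=k_0^2/(2c_0)$. The subsolution $(1-\lambda)\tilde V+\lambda z$ on $[k_0,1]$ has positive Hessian at $k_0$. So (4) continues it to a member of $\mathcal S$. This shows

$$
V\ge\tilde V-O(k_0^2)\ \text{ for }k\ge k_0,\qquad V_0\ge\tilde V(k_0,\cdot)-O(k_0^2).
$$

Letting $k_0\to0$ in the first inequality gives $V=\tilde V$. Finally, $\partial_kw\ge-Ck$ implies $V_0\le V(k_0,\cdot)+Ck_0^2$. ∎

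## Appendix B. The filter

We prove (9). For $|x|\le b/4$, the argument of $T_j$ in (6) is at least $1+3b^2/(16L^2)$. The inequality $T_j(1+t)\ge\frac12(1+\sqrt{2t})^j$ gives $T_j^2\ge\frac14e^{jb/(2L)}$ there. With $j\ge M/5$ and $b\ge1/M$, we obtain

$$
\mathcal N\ge cM^{\kappa/10-n-1}.
$$

The difference $p-g$ vanishes for $|x|\le b/2$. For $b/2\le|x|\le L$ the argument of $T_j$ lies in $[0,1]$, where $|T_j|\le1$, $|T_j'|\le j^2$ and $|T_j''|\le j^4$. Hence

$$
\|p-g\|_{C^2}\le\frac{CM^4}{b^2\mathcal N}\le CM^{n+7-\kappa/10}=CM^{-n-11}.
$$

On $[1,\infty)$ we have $0\le T_j'/T_j\le j^2$. So $p$ is maximal at the origin among $|x|\le L$, and $g=p\ge p(0)/2$ for $|x|\le1/M$. The normalisation of $g$ then gives $p\le CM^{n+1}$.

It follows that at least half of the mass of $g$ lies in $|x|\ge c/M$. Since $g$ is radial, $\int k^2g\ge cM^{-2}$. The upper bound $b^2$ follows from the support of $g$.

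## Appendix C. FEM discretisation

We prove Theorem 5.

### C.1. Elements

Let $\sigma=|\phi|$. Divide $[0,1]\times[0,R]$ by a tensor grid with cell sides between $1/(2M)$ and $1/M$. Let $\ell=\lceil c_1\log M\rceil$ with $c_1$ large.

The trial functions $v(k,\sigma)$ have degree at most $\ell$ in each variable on each cell. They are continuous in $k$ and $C^1$ in $\sigma$, with $\partial_\sigma v(k,0)=0$. The Hessian has the eigenvalue $\partial_\sigma^2v$ once and the eigenvalue $\partial_\sigma v/\sigma$ with multiplicity $N-1$.

The nodes are the $2\ell\times2\ell$ Gauss–Legendre points of each cell. The measure $Q$ combines this rule, the factor $\sigma^{N-1}$ and exact angular integration.

### C.2. Error bound

We need one approximation property. Let $h$ be a polynomial of degree at most $2M$ with $|h|\le A$ on $[-1,2]\times B_{R+1}$, and restrict it to a line $\phi=\sigma e$ with $|e|=1$.

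Bernstein's lemma states that a polynomial of degree $l$ bounded by $A$ on $[-1,1]$ is bounded by $A|\zeta+\sqrt{\zeta^2-1}|^l$ at complex $\zeta$. Applied in each variable, it gives $|h|\le e^8A$ on the complex polydisc of radius $1/M$ about each cell centre. By Cauchy's estimates, the Taylor polynomial of degree $\ell-2$ in each variable approximates $h$ on the cell to within $CA2^{-\ell}$.

The trial space contains $1$, $k$, $|\phi|^2$ and $V_\Lambda$. Beyond this, Section 4 uses it in three places.

*The inverse estimate (14).* The nodal values bound the mean of $v^2$ on each cell by $M^2$. Markov's inequality then bounds $v$, $\partial_kv$ and $\partial_\sigma^2v$ by $C\ell^6M^3$. Also $|\partial_\sigma v/\sigma|\le\sup|\partial_\sigma^2v|$.

*The cubature relations (15) and (16).* On each ray and cell, $\sigma^{N-1}$ times $v$, $\partial_kv$ or an entry of $\nabla^2v$ is a polynomial of degree at most $\ell+N-1$ in each variable. Replace $p(x-\cdot)$, or its product with a moment polynomial, by the cellwise Taylor polynomial. The Gauss rule is then exact. By (9) and (14), the replacement costs $M^{O(1)}2^{-\ell}$, which is below $M^{-n-10}$ for large $c_1$.

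*The polynomial $q$ of Section 4.3.* Since $q$ is even in $\sigma$,

$$
q(k,\sigma)=q(0,0)+\int_0^k\partial_kq(k',0)\,dk'+\int_0^\sigma(\sigma-\sigma')\Big[\partial_\sigma^2q(0,\sigma')+\int_0^k\partial_k\partial_\sigma^2q(k',\sigma')\,dk'\Big]d\sigma' .
$$

By (9) and Markov's inequality, the three derivatives in this formula are bounded by $M^{O(1)}$ on $[-1,2]\times B_{R+1}$. Replace them by their cellwise Taylor polynomials. The result is a trial function whose value, $k$-derivative and Hessian differ from those of $q$ by $M^{O(1)}2^{-\ell}\le M^{-3}$. It can be used in place of $q$.

The remaining steps of Section 4 are unchanged.

### C.3. Computation

**Loop integrals.** At a node, an eigenvalue $m$ of the Hessian contributes

$$
\int\frac{d\nu_k(E)}{E+y},\qquad E=\omega^2+k^2(P-1)\ge0,\qquad y=k^2+m,
$$

to $F$, with a positive measure $\nu_k$. By (7) and (14), $M^{-2}\le y\le CM^{n+7}$. In this range, $O(\log^2M)$ positive point masses reproduce the integral to relative accuracy $M^{-n-10}$:

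- For $E\le M^{-n-13}$, use one point with the same total mass.
- For $E\ge M^{2n+18}$, use one point with the same value of $\int d\nu_k/E$.
- On each of the $O(\log M)$ dyadic intervals in between, use the Gauss rule of $\nu_k$ with $O(\log M)$ nodes.

The last choice suffices because the geometric series about the midpoint, truncated at degree $l$, approximates $1/(E+y)$ to relative accuracy $O(3^{-l})$.

At feasible points $F\le\partial_kv+S\le CM^{n+7}$. So this replacement changes the flow constraint by $O(M^{-3})$, which the terms $Cb^2$ in Sections 4.3 and 4.4 absorb.

**The cone program.** Each flow constraint now takes the form

$$
\partial_kv+S\ge\sum_\alpha s_\alpha,\qquad s_\alpha(E_\alpha+y_\alpha)\ge c_\alpha,
$$

with auxiliary variables $s_\alpha\ge0$, weights $c_\alpha>0$, and $y_\alpha$ affine in $v$. Altogether there are $\tilde O(M^2)$ linear and three-dimensional second-order cone constraints.

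The function $v=c_0\sigma^2/2-C(2-k)$ is strictly feasible for large $C$, with slightly enlarged $s_\alpha$. In the maximum norm of the nodal values and the $s_\alpha$, the feasible set contains a ball of radius $M^{-O(1)}$ about this point and has diameter $M^{O(1)}$.

**Operation count.** For a bounded domain with a self-concordant barrier of parameter $\Theta$, path-following needs $O(\sqrt\Theta\,\log(\Theta/\delta\delta'))$ Newton steps [21]. Here $\delta$ is the required accuracy relative to the range of the linear objective, and $\delta'$ is the ratio of the inner to the outer radius about the starting point. In our case $\Theta=\tilde O(M^2)$ and $\delta,\delta'\ge M^{-O(1)}$, so $\tilde O(M)$ steps suffice.

In each step the $s_\alpha$ are eliminated node by node. In a local finite element basis, the remaining positive definite system couples only neighbouring cells of a two-dimensional grid, with $\tilde O(1)$ unknowns per cell. Nested dissection solves such a system on a grid of side $K$ in $\tilde O(K^3)$ operations [22]. With $K=\tilde O(M)$, the total is $\tilde O(M^4)$. ∎
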